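\documentclass[a4paper]{jpconf}

\usepackage{amsmath, amsfonts, amssymb}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\im}{\operatorname{im}}

\begin{document}
\title{A sharp criterion under which $\mathbb{Z}_2$-graded operators with involutive image are Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
By the criterion of Hussin and Kiselev, a skew-adjoint $\mathbb{Z}_2$-graded total differential operator is Hamiltonian if and only if its image is closed under commutation and the induced bracket satisfies a further identity. We find when this identity is automatic. For nondegenerate operators, closure of the image is equivalent to the Jacobi identity twisted by a unique closed local $3$-form. For an operator of order~$N$ with invertible leading coefficient, the twist vanishes whenever the level of the operator is less than~$2N$, and this bound is sharp for every~$N$. For one even field no bound is needed: in any number of independent variables, a skew-adjoint operator of order at least three is Hamiltonian if and only if its image is closed under commutation.
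\end{abstract}

\noindent
The image of a Hamiltonian operator is a Lie subalgebra of evolutionary vector fields. This note concerns the converse: when does a skew-adjoint operator whose image is involutive, that is, closed under commutation, satisfy the Jacobi identity? The fields may be even or odd, and there may be any number of independent variables. Super-fields are included by expanding them in components.

Hussin and Kiselev~\cite{HK} proved that such an operator is Hamiltonian exactly when the bracket which it induces on its domain coincides with a second bracket, computed from its coefficients; see \cite[Theorem~7.18]{KV} for the non-graded case. In finite dimensions this comparison is indispensable, since every nondegenerate bivector has involutive image. We show that for large classes of differential operators it can be omitted. These include the Dubrovin--Novikov operators with nondegenerate leading term, the $\mathsf{N}{=}2$ superconformal operator treated in~\cite{HK}, and all scalar operators of order at least three. Counterexamples show that the hypotheses are needed.

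Operators with involutive image are also known as pre-Hamiltonian operators or variational anchors~\cite{ZS,KvdL,Startsev}. The closest earlier result that we know is due to Carpentier, Mikhailov and Wang \cite[Theorem~2]{CMW}. They showed that a scalar \emph{difference} operator $\sum_i(h^{(i)}\mathcal{S}^i-\mathcal{S}^{-i}h^{(i)})$ is Hamiltonian if and only if it is pre-Hamiltonian and each $h^{(i)}$ depends only on $u,\ldots,u_i$. Their proof divides the Jacobiator by the operator on both sides and compares orders, and we borrow this idea for Theorems~1 and~2. Twisted Poisson structures were introduced in~\cite{KS,SW}. On a finite-dimensional manifold, a bivector with involutive image is twisted Poisson near its regular points~\cite{Turki}; on jet spaces the issue is that the twist must be a differential expression. The notion of level and the bound $2N+1$ for the level of scalar Hamiltonian operators are from~\cite{Dorfman,DSKW}.

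In section~\ref{SecTwist} we identify the obstruction to the Jacobi identity (Theorem~1). In section~\ref{SecLevel} we derive the graded criterion (Theorem~2) and prove that it is sharp. Section~\ref{SecScalar} contains the scalar result (Theorem~3), which assumes nothing about the coefficients and requires a different argument. A factorisation property of operators is proved in the Appendix.

We use the standard calculus on jet spaces~\cite{KV,Olver} and work in a chart. The algebra~$\cF$ consists of real differential functions of finite order which are smooth in the even coordinates and polynomial in the odd ones.

\section{Involutive images and twisted Poisson structures}\label{SecTwist}
\noindent
Let $x$ and $y=(y^1,\ldots,y^{n-1})$ be the independent variables and $u^1,\ldots,u^m$ be the fields. We write $D=\mathrm{d}/\mathrm{d}x$ and $u^i_\sigma=D_\sigma(u^i)$, and $|\sigma|_x$ is the number of $x$-derivatives in the multi-index~$\sigma$. A \emph{$y$-operator} is a linear or multilinear total differential operator which does not contain~$D$. For $n=1$ it is just a coefficient.

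Let $\g$ be the Lie algebra of generating sections $\varphi$ of even evolutionary fields~$\partial_\varphi$. Let $\Omega$ be the space of even variational covectors, with the coupling $\langle p,\varphi\rangle=\int\sum_ip_i\varphi^i$. Since all arguments are even, the grading produces no signs in coordinate-free formulas. For a section~$q$ and an operator~$E$ we put $\ell_q(\varphi)=\partial_\varphi(q)$ and $\ell_{E,q}(\varphi)=\partial_\varphi(E)(q)$.

By a \emph{form} we mean the integral of a multilinear total differential expression with arguments in $\g$ or~$\Omega$. Integration by parts gives a unique \emph{normal form} in which a chosen argument is not differentiated. A form vanishes for all arguments only if its normal form is zero.

Let $A\colon\Omega\to\g$ be a parity-preserving total differential operator which is skew-adjoint, $\langle p,Aq\rangle=-\langle q,Ap\rangle$. We have
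\[
[Ap,Aq]=A\bigl(\partial_{Ap}(q)-\partial_{Aq}(p)\bigr)+C(p,q),\qquad
C(p,q)=\partial_{Ap}(A)(q)-\partial_{Aq}(A)(p).
\]
Thus the image of~$A$ is involutive if and only if $C(p,q)\in\im A$ for all $p,q$. The operator is Hamiltonian if and only if the totally skew-symmetric form
\[
J(p,q,r)=\sum_{\circlearrowright}\bigl\langle r,\partial_{Ap}(A)(q)\bigr\rangle
\]
vanishes~\cite{HK,Olver}. Since $A$ and $\partial_\varphi(A)$ are skew-adjoint,
\begin{equation}\label{EqJ}
J(p,q,r)=\bigl\langle r,\;C(p,q)-A\,\ell_{A,p}^\dagger(q)\bigr\rangle .
\end{equation}
In this notation, the criterion of~\cite{HK} requires that $C(p,q)=A\bigl(\{\!\{p,q\}\!\}_A\bigr)$ for some bracket, and that this bracket agree with $\ell_{A,p}^\dagger(q)$ modulo $\ker A$.

We call $A$ \emph{nondegenerate} if it is invertible as a matrix over the ring of formal series $\sum_{k\leq k_0}b_kD^k$ whose coefficients $b_k$ are $y$-operators. A form $T(p,\ldots)$ is \emph{divisible by~$A$} in the argument~$p$ if it equals $T'(Ap,\ldots)$ for some form~$T'$.

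\medskip
\noindent\textbf{Lemma 1.}\quad
\textit{Let $A$ be nondegenerate and let $T$ be a form in at least three arguments. If $T(Ap,q,\ldots)$ vanishes identically, then $T=0$. If $T(Ap,q,\ldots)$ is divisible by~$A$ in~$q$, then so is~$T$.}

\medskip
\noindent\textit{Proof.}\quad
Suppose that there are three arguments; further ones are carried along in the coefficients. Let $\cL$ be the $\cF$-module of linear differential expressions in~$q$, and let $\cL_A\subset\cL$ consist of the linear differential expressions in~$Aq$. Remove all derivatives from the third argument. Each of its components is then multiplied by a row of operators which act on the first argument and have coefficients in~$\cL$. Divisibility in~$q$ means that these coefficients lie in~$\cL_A$. Substituting $Ap$ multiplies the rows by~$A$ on the right.

For any $\cF$-module~$\mathcal{M}$, matrices of formal series act on the right on rows of formal series with coefficients in~$\mathcal{M}$, because only the right factor is differentiated in a product. So right multiplication by~$A$ is injective on such rows. It remains to take $\mathcal{M}=\cL$ and $\mathcal{M}=\cL/\cL_A$.\hfill$\square$

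\medskip
\noindent\textbf{Theorem 1.}\quad
\textit{For a nondegenerate skew-adjoint $\mathbb{Z}_2$-graded operator~$A$, the following are equivalent:}
\begin{itemize}
\item[(i)] \textit{the image of~$A$ is closed under commutation;}
\item[(ii)] \textit{$J$ is divisible by~$A$ in one of its arguments;}
\item[(iii)] \textit{there is a trilinear form~$H$ on~$\g$ such that $J(p,q,r)=H(Ap,Aq,Ar)$.}
\end{itemize}
\textit{The form $H$ is unique, skew-symmetric and closed. It vanishes if and only if $A$ is Hamiltonian.}

\medskip
\noindent\textit{Proof.}\quad
Assume~(i). By the Proposition in the Appendix, $A^{-1}\circ C(p,\cdot)$ contains no negative powers of~$D$ for each polynomial covector~$p$. The coefficients of these powers are total differential operators in~$p$, so they vanish identically. Hence $C=A\circ\{\!\{\,,\,\}\!\}_A$ with a bidifferential bracket. Now~\eqref{EqJ} becomes
\[
J(p,q,r)=\bigl\langle \ell_{A,p}^\dagger(q)-\{\!\{p,q\}\!\}_A,\;Ar\bigr\rangle ,
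\]
which gives~(ii).

Assume~(ii). Being skew-symmetric, $J$ is divisible in each argument separately. Write $J=T_1(Ap,q,r)$. By Lemma~1, $T_1$ is divisible both in~$q$ and in~$r$. Write $T_1(\varphi,q,r)=T_2(\varphi,Aq,r)$. By Lemma~1 again, $T_2$ is divisible in~$r$, which is~(iii).

Assume~(iii) and write $H(\varphi_1,\varphi_2,\varphi_3)=\langle h(\varphi_1,\varphi_2),\varphi_3\rangle$. Then~\eqref{EqJ} gives
\[
C(p,q)=A\bigl(\ell_{A,p}^\dagger(q)-h(Ap,Aq)\bigr),
\]
and (i) follows.

Uniqueness of~$H$ follows from Lemma~1, and it implies skew-symmetry and the last assertion. To prove that $H$ is closed, put $\varphi_i=Ap_i$ and $\omega(\varphi_1,\varphi_2)=\langle p_1,\varphi_2\rangle=-\langle p_2,\varphi_1\rangle$. This is a well-defined $2$-cochain on the Lie algebra $\im A$ with values in the functionals. Its Chevalley--Eilenberg differential is
\begin{align*}
\mathrm{d}\omega(\varphi_1,\varphi_2,\varphi_3)
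&=\sum_{\circlearrowright}\Bigl(\partial_{\varphi_1}\langle p_2,\varphi_3\rangle+\langle p_3,[\varphi_1,\varphi_2]\rangle\Bigr)\\
&=\sum_{\circlearrowright}\Bigl(\langle\partial_{\varphi_1}(p_2),Ap_3\rangle+\langle p_3,\partial_{\varphi_1}(Ap_2)\rangle\Bigr)=J(p_1,p_2,p_3).
\end{align*}
So $H=\mathrm{d}\omega$ on $\im A$. The form $\mathrm{d}H$ therefore vanishes on $\im A$, and it is zero by Lemma~1.\hfill$\square$

\medskip
Condition~(i) was used only for covectors with polynomial components. Consequently, if $A$ has involutive image on some domain, then (iii) holds on every subdomain on which $A$ is nondegenerate.

\medskip
\noindent\textbf{Example 1.}\quad
Let $n=1$, let $\xi$ be an odd field, and put $b=\xi\xi_x$. The operator
\[
A=D^2-D^2\circ b\circ D^2=D^2\circ(1-bD^2)
\]
is skew-adjoint in the graded sense. Since $b^2=bb_x=bb_{xx}=0$, the factor $1-bD^2$ has the inverse $1+bD^2$. Hence $\im A=\im D^2$ is involutive. The cochains $\omega$ of $A$ and of~$D^2$ differ by $\int b\,\varphi_1\varphi_2$, so that
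\[
H=\sum_{\circlearrowright}\int(\varphi_1\xi_x+\xi\varphi_{1;x})\,\varphi_2\varphi_3=-4\int\xi_x\,\varphi_1\varphi_2\varphi_3\neq0 .
\]
Thus $A$ is not Hamiltonian.

\section{$\mathbb{Z}_2$-graded fields and the level criterion}\label{SecLevel}
\noindent
Write $A^{ij}=\sum_\tau A^{ij}_\tau D_\tau$. We call $A$ \emph{regular} with weights $w_1,\ldots,w_m\in\frac12\mathbb{Z}$ if
\[
A^{ij}=g^{ij}D^{w_i+w_j}+\text{terms of lower order in }D,
\]
where $\|g^{ij}\|$ is an invertible matrix over~$\cF$, and $g^{ij}=0$ unless $w_i+w_j$ is a non-negative integer. A regular operator is nondegenerate, since it can be inverted by a geometric series. Put
\[
e(A)=\max\bigl\{\,|\sigma|_x+|\tau|_x-w_i-w_j+w_k\;:\;\partial A^{ij}_\tau/\partial u^k_\sigma\neq0\,\bigr\}.
\]
The \emph{level}~$L$ is the maximum of $|\sigma|_x+|\tau|_x$ over the same set of indices. If all weights equal~$N/2$, we say that $A$ is regular of order~$N$; then $e(A)=L-N/2$.

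\medskip
\noindent\textbf{Theorem 2.}\quad
\textit{Let $A$ be a regular skew-adjoint $\mathbb{Z}_2$-graded operator.}
\begin{itemize}
\item[(a)] \textit{If $e(A)<3\min_iw_i$, then $A$ is Hamiltonian if and only if its image is closed under commutation. For $A$ regular of order~$N$, the hypothesis reads $L\leq2N-1$.}
\item[(b)] \textit{If $A$ is regular of order~$N$ and $L\geq2N+2$, then $A$ is not Hamiltonian.}
\item[(c)] \textit{For every $N\geq1$ there is a regular skew-adjoint operator of order~$N$ and level~$2N$ which has involutive image and is not Hamiltonian.}
\end{itemize}

Throughout, $\nu=-\lambda-\mu$. Parts (b) and~(c) use the following lemma, which is proved by the Wronskian argument of the Mason--Stothers theorem.

\medskip
\noindent\textbf{Lemma 2.}\quad
\textit{Let $P_1,P_2,P_3\in\mathbb{R}[\lambda,\mu]$ be homogeneous of degree~$k$ and not all zero. If $\lambda^LP_1+\mu^LP_2+\nu^LP_3=0$, then $L\leq2k+1$.}

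\medskip
\noindent\textit{Proof.}\quad
If the three summands span a line, then two of them are nonzero and proportional, whence $L\leq k$. Otherwise any two are linearly independent, and the Jacobians of the three pairs are nonzero and agree up to sign. This common Jacobian has degree $2(L+k)-2$ and is divisible by $(\lambda\mu\nu)^{L-1}$. So $3L-3\leq2L+2k-2$.\hfill$\square$

\medskip
\noindent\textit{Proof of Theorem 2.}\quad
(a) Assign the degree $|\sigma|_x-w_i$ to $D_\sigma(p_i)$ for $p\in\Omega$, and $|\sigma|_x+w_i$ to $D_\sigma(\varphi^i)$ for $\varphi\in\g$. The degree of a trilinear form is the largest degree of a monomial in its normal form. Integration by parts does not raise degrees, and $(Ap)^k$ has degree at most~$w_k$. Hence $\deg J\leq e(A)$.

The top-degree part of a form is recorded by its \emph{symbol}, in which the $x$-derivatives of the three arguments are replaced by $\lambda,\mu,\nu$. The symbol is a polynomial in $\lambda,\mu$ whose coefficients are $y$-operators. Substituting $A$ in the first argument composes the symbol with the matrix $\|\lambda^{w_i}g^{ij}\lambda^{w_j}\|$, which is invertible over $\cF[\lambda^{\pm1/2}]$. The other two arguments behave in the same way, with $\mu$ and $\nu$ in place of~$\lambda$. So these substitutions preserve the degree. If the image of~$A$ is involutive and the form~$H$ of Theorem~1 is nonzero, then
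\begin{equation}\label{EqDeg}
3\min\nolimits_iw_i\leq\deg H=\deg J\leq e(A),
\end{equation}
contrary to the hypothesis. The converse follows from~\eqref{EqJ}.

(b) Consider the terms of~$J$ with $L+N$ derivatives in~$x$, the largest possible number. Since $A$ has order~$N$ in~$D$, the summand $\langle r,\partial_{Ap}(A)(q)\rangle$ contributes $\lambda^LP_1$, where $P_1$ is homogeneous of degree~$N$. We have $P_1\neq0$ by the definition of~$L$ and the invertibility of~$g$. The other two summands contribute $\mu^LP_2$ and $\nu^LP_3$. Apply to the coefficients a real linear functional which does not annihilate~$P_1$. If $J=0$, then Lemma~2 gives $L\leq2N+1$.

(c) By Lemma~2, the map $(P_1,P_2,P_3)\mapsto\lambda^{2N}P_1+\mu^{2N}P_2+\nu^{2N}P_3$ is injective on triples of degree $N-1$. Its source and target both have dimension~$3N$, so it is onto the homogeneous polynomials of degree $3N-1$. Multiplying by $\lambda$ and~$\mu$, we see that it is also onto in the next degree. Hence there are $P_i$ of degree~$N$ with
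\begin{equation}\label{EqP}
\lambda^{2N}P_1+\mu^{2N}P_2+\nu^{2N}P_3=(\lambda\mu\nu)^N .
\end{equation}
Let $n=1$, take even fields $u,\tilde u\in\mathbb{R}^3$, and put
\begin{equation}\label{EqBlock}
A=\begin{pmatrix}0&D^N\\-(-D)^N&E_u\end{pmatrix},
\end{equation}
where $E_u$ is skew-adjoint, of order at most~$N$, linear in the jets of~$u$ and independent of~$\tilde u$. This operator is regular of order~$N$. If $q,q',q''$ are the $\tilde u$-components of three covectors, then
\begin{equation}\label{EqBlockJ}
J=\sum_{\circlearrowright}\bigl\langle q'',E_{D^Nq}(q')\bigr\rangle .
\end{equation}
Denote by $P[\cdot,\cdot,\cdot]$ the constant-coefficient form with symbol~$P$. Define $E_u$ by $\langle q',E_u(q)\rangle=\Theta(u,q,q')-\Theta(u,q',q)$, where
\[
\Theta(u,q,q')=(\lambda^NP_1)[u^1,q_2,q'_3]+(\mu^NP_2)[q'_1,u^2,q_3]+(\nu^NP_3)[q_1,q'_2,u^3].
\]
Then $E_u$ has order at most~$N$, and $A$ has level~$2N$. By \eqref{EqP} and~\eqref{EqBlockJ}, $J=\int\det(D^Nq,D^Nq',D^Nq'')$. This is condition~(iii) of Theorem~1, with $H\neq0$ the integral of the determinant of the $u$-components.\hfill$\square$

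\medskip
\noindent\textbf{Example 2.}\quad
Let $n=1$. Suppose that $A$ is regular with weights $w_i\geq0$ and that its coefficients are differential polynomials. Suppose also that $A^{ij}$ is homogeneous of weight $w_i+w_j$, where $D$ has weight~$1$ and $u^k$ has weight $w_k+\frac12$. Then $e(A)\leq-\frac12$, and Theorem~2(a) applies.

The $(4\times4)$-matrix operator of the $\mathsf{N}{=}2$ superconformal algebra \cite[Example~3]{HK} is of this type, with $w=(\frac12,1,1,\frac32)$ and $g=\mathrm{diag}(-1,1,1,1)$. The comparison of brackets made for it in~\cite{HK} is therefore unnecessary. The same holds for Dubrovin--Novikov operators of any order $N\geq1$ with nondegenerate leading coefficient, since they have $L\leq N$.

\section{One bosonic field and the automatic Jacobi identity}\label{SecScalar}
\noindent
Now let there be a single even field~$u$. The number of independent variables is still arbitrary.

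\medskip
\noindent\textbf{Theorem 3.}\quad
\textit{Let $A$ be a scalar skew-adjoint total differential operator whose order is at least three on every nonempty open subset of its domain. Then $A$ is Hamiltonian if and only if its image is closed under commutation.}

\medskip
\noindent\textit{Proof.}\quad
Necessity follows from~\eqref{EqJ}. For sufficiency it is enough to prove that $J=0$ near the points of a dense set. After shrinking the domain and making a linear change of the independent variables, we may assume that
\[
A=aD^N+\sum_{j<N}a_jD^j ,
\]
where $a\in\cF$ is invertible, the $a_j$ are $y$-operators, and $N\geq3$ is odd. By~\eqref{EqDeg} it suffices to show that $L<2N$. We suppose that $L\geq2N$ and derive a contradiction.

\smallskip
\noindent\textit{Step 1. The variation of the kernel of~$A$.}\quad
Let $V=\cL/\cL_A$ be the module of linear differential expressions in an indeterminate~$\psi$, taken modulo the equation $A\psi=0$ and its differential consequences. Total derivatives act on~$V$. It is free over~$\cF$, with a basis formed by $\psi_j=D^j\psi$ for $0\leq j\leq N-1$ and their $y$-derivatives. Let $V_s$ be the span of the basis elements with $j\leq s$. It is stable under $y$-derivatives.

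Put $\ell=\ell_{A,\psi}$, an operator with coefficients in~$V$. By~\eqref{EqJ}, the form $J$ is divisible by~$A$ in its first argument if and only if $\ell\circ A+A\circ\ell^\dagger=0$ over~$V$. Since $A^\dagger=-A$, Theorem~1 shows that involutivity is equivalent to
\begin{equation}\label{EqSA}
\Lambda^\dagger=\Lambda,\qquad\text{where}\quad\Lambda=-A^{-1}\circ\ell=\sum_{i\leq M}v_iD^i,\quad v_M\neq0 .
\end{equation}
Here the $v_i$ are $y$-operators with coefficients in~$V$. With $\varepsilon=(-1)^M$, the two leading coefficients of~\eqref{EqSA} give
\begin{equation}\label{EqTwo}
v_M=\varepsilon v_M^\dagger,\qquad v_{M-1}+\varepsilon v_{M-1}^\dagger=M\,D(v_M).
\end{equation}

\smallskip
\noindent\textit{Step 2. The leading coefficient of~$\Lambda$.}\quad
Write $\partial_\varphi(A)(q)=\sum_{j,k}f_{jk}(D^k\varphi,D^jq)$ with bilinear $y$-operators~$f_{jk}$. Then $L$ is the largest $j+k$ with $f_{jk}\neq0$. Let $Q$ be the largest~$k$ that occurs, and let $t$ be the least~$j$ with $f_{j,L-j}\neq0$.

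The polynomial $F(\lambda,\mu)=\sum_jf_{j,L-j}\lambda^{L-j}\mu^j$ is divisible by~$\mu^t$. Skew-adjointness of $\partial_\varphi(A)$ gives $F(\lambda,\mu)=-F^\dagger(\lambda,\nu)$, where the adjoint is taken in the second argument of the coefficients. So $F$ is also divisible by~$\nu^t$. Its degree in~$\mu$ is at most~$N$, whence $t\leq(N-1)/2\leq N-2$.

We have $Q\geq L-t$, so $f_{jQ}\neq0$ implies $j\leq L-Q\leq t$. Let $s$ be the largest such~$j$. The coefficient of $D^Q$ in~$\ell$ involves only basis elements of~$V$ and is therefore nonzero. Hence
\begin{equation}\label{EqLead}
M=Q-N,\qquad v_M=\sum_{j\leq s}c_j(\,\cdot\,,\psi_j),\qquad c_s\neq0,\qquad s\leq N-2,
\end{equation}
where $c_j=-a^{-1}f_{jQ}$. Moreover, $M\geq L-t-N\geq N-t\geq2$. If $M=2$, then $Q=L-t$ and $t=N-2$, so that $s=t\geq1$. In all cases
\begin{equation}\label{EqBig}
M+2s>2 .
\end{equation}

\smallskip
\noindent\textit{Step 3. A bound for the second variation.}\quad
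Condition~\eqref{EqSA} has the shape of the Helmholtz condition. The estimate which we now prove is an analogue of the classical restriction on the highest derivatives in an Euler--Lagrange expression~\cite{AD}.

Put $\varphi=e^{\lambda x}\bar\varphi$ and $\chi=e^{\mu x}\bar\chi$, where $\bar\varphi$ and $\bar\chi$ are indeterminate functions of~$y$. We omit the exponentials from the formulas. Thus $D$ acts on expressions linear in~$\varphi$ as $\lambda+D$, and $\Lambda\varphi=\sum_i\lambda^iv_i(\bar\varphi)$; likewise for $\chi$ and~$\mu$. By the definition of~$\Lambda$,
\begin{equation}\label{EqFirst}
A(\Lambda\varphi)+\partial_\varphi(A)(\psi)=0 .
\end{equation}
Extend $\partial_\chi$ from $\cF$ to~$V$ by
\[
\delta_\chi(f\,D_\sigma\psi)=\partial_\chi(f)\,D_\sigma\psi+f\,D_\sigma(\Lambda\chi).
\]
This map takes values in Laurent series in~$\mu^{-1}$ and commutes with total derivatives. It is well defined because $\delta_\chi(A\psi)=0$ by~\eqref{EqFirst}.

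Let $S=\delta_\chi(\Lambda\varphi)=\sum_{i\leq M}\lambda^i\,\delta_\chi v_i(\bar\varphi)$. Applying $\delta_\chi$ to~\eqref{EqFirst}, we obtain
\begin{equation}\label{EqSecond}
S=-A^{-1}\Bigl(\partial_\chi(A)(\Lambda\varphi)+\partial_\varphi(A)(\Lambda\chi)+\partial_\chi\partial_\varphi(A)(\psi)\Bigr).
\end{equation}
In $A^{-1}$, the power $D^k$ acts as $\sum_{l\geq0}\binom{k}{l}(\lambda+\mu)^{k-l}D^l$, expanded in~$\mu/\lambda$. Formula~\eqref{EqSecond} shows that the total degree of~$S$ in $(\lambda,\mu)$ is bounded above. It also shows that each homogeneous component of~$S$ is the expansion of a rational function with poles only on the lines $\lambda=0$, $\mu=0$ and $\nu=0$.

Suppose that $S\neq0$, and let $S_d$ be its component of the highest degree~$d$. We claim that the order of vanishing of~$S_d$ along each of the three lines is at least $d-M$.
\begin{itemize}
\item Along $\mu=0$ this holds because $S$ contains only the powers $\lambda^i$ with $i\leq M$.
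\item By~\eqref{EqSecond}, the rational function $S_d$ is invariant under the exchange $(\lambda,\bar\varphi)\leftrightarrow(\mu,\bar\chi)$. This gives the claim along $\lambda=0$.
\item Since $\delta_\chi$ commutes with total derivatives, \eqref{EqSA} implies that the operator $\sum_i\delta_\chi(v_i)D^i$ is self-adjoint. In the highest degree this reads $S_d(\lambda,\mu)=S_d^\dagger(\nu,\mu)$, where the adjoint is taken in~$\bar\varphi$. So the orders along $\lambda=0$ and $\nu=0$ are equal.
\end{itemize}
The sum of the three orders cannot exceed~$d$. Hence $3(d-M)\leq d$, that is, $d\leq3M/2$. Taking the coefficient of~$\lambda^M$ in~$S$, we conclude that
\begin{equation}\label{EqBound}
\delta_\chi v_M(\bar\varphi)\ \text{ has degree at most $M/2$ in~$\mu$.}
\end{equation}
This is trivially true if $S=0$.

\smallskip
\noindent\textit{Step 4. The contradiction.}\quad
By~\eqref{EqLead},
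\[
\delta_\chi v_M(\bar\varphi)=\sum_{j\leq s}\partial_\chi(c_j)(\bar\varphi,\psi_j)
+\sum_{j\leq s}c_j\Bigl(\bar\varphi,\;(\mu+D)^j\sum_{i\leq M}\mu^iv_i(\bar\chi)\Bigr).
\]
By~\eqref{EqBig} we have $M+s-1>M/2$, so the coefficient of $\mu^{M+s-1}$ vanishes by~\eqref{EqBound}. We compute it modulo~$V_s$. The first sum has coefficients in~$V_s$. In the second sum, the terms with $j\leq s-2$ do not contribute, and the term $j=s-1$ contributes $c_{s-1}(\bar\varphi,v_M(\bar\chi))$, which also has coefficients in~$V_s$. What remains is
\[
c_s\bigl(\bar\varphi,W(\bar\chi)\bigr)\equiv0\pmod{V_s},\qquad\text{where}\quad W=s\,D(v_M)+v_{M-1}.
\]
Write $W(\bar\chi)\equiv\sum_{s<j<N}W_j(\bar\chi,\psi_j)$. Each composition $c_s(\bar\varphi,W_j(\bar\chi,\psi_j))$ of $y$-operators is zero. Principal symbols multiply under composition, and real polynomials have no zero divisors. Hence $W\equiv0$ on the nonempty open set where $c_s\neq0$. On this set also $W^\dagger\equiv0$, because $V_s$ is stable under $y$-derivatives. Now \eqref{EqTwo} and~\eqref{EqLead} give
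\[
0\equiv W+\varepsilon W^\dagger=(M+2s)\,D(v_M)\equiv(M+2s)\,c_s(\,\cdot\,,\psi_{s+1})\pmod{V_s}.
\]
Since $s+1\leq N-1$, the element $\psi_{s+1}$ and its $y$-derivatives belong to the basis of~$V$. So $c_s=0$ on this set, which is a contradiction.\hfill$\square$

\medskip
Example~1 shows that Theorem~3 fails for an odd field. The next two examples show that it also fails in order one and for two fields.

\medskip
\noindent\textbf{Example 3.}\quad
Let $n=1$. A skew-adjoint first-order operator with nonvanishing leading coefficient can be written as $A=\pm\gamma^{-1}D\circ\gamma^{-1}$. Since $A(\gamma)=0$, the map $\psi\mapsto\gamma$ identifies $V$ with~$\cF$. Linearising $A(\gamma)=0$ gives $\Lambda=\ell_\gamma$. Step~1 did not use $N\geq3$, so the image of~$A$ is involutive if and only if $\ell_\gamma=\ell_\gamma^\dagger$, that is, if and only if $\gamma$ is locally a variational derivative.

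Suppose that this is so, and let $k$ be the differential order of~$\gamma$, so that $L=k+1$. If $k>2$, then $A$ is not Hamiltonian by Theorem~2(b). If $k\leq2$, then by~\eqref{EqDeg} the symbol of~$H$ has degree at most one in $\lambda,\mu$. Being skew-symmetric, it is divisible by $(\lambda-\mu)(\mu-\nu)(\nu-\lambda)$, so $H=0$; these are the known first-order Hamiltonian operators, cf.~\cite{OlverDarboux}.

The exceptions in order one are therefore exactly the operators in which $\gamma$ is locally a variational derivative of order greater than two. The simplest has $\gamma=u_{xxxx}$.

\medskip
\noindent\textbf{Example 4.}\quad
Let $N$ and $L\geq2N+3$ be odd. Take the operator~\eqref{EqBlock} with scalar $u$ and~$\tilde u$, and let the form $\langle q',E_u(q)\rangle$ in $(u,q,q')$ have constant coefficients and the symbol
\[
F=\sum_{k=1,3,\ldots,N}\alpha_k\,\lambda^{L-k}(\mu-\nu)^k .
\]
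By~\eqref{EqBlockJ}, the symbol of~$J$ is $\Phi=\sum_{\circlearrowright}\lambda^NF$. In the variables $\lambda$ and $\mu-\nu$ it has even total degree and is odd in $\mu-\nu$, so it is odd in~$\lambda$. Divisibility of $\Phi$ by~$\lambda^N$ thus imposes $(N-1)/2$ linear conditions on the $(N+1)/2$ constants~$\alpha_k$, and there is a nonzero solution. By cyclic symmetry $\Phi$ is then divisible by $(\lambda\mu\nu)^N$. So $A$ has involutive image by Theorem~1, and it is not Hamiltonian by Theorem~2(b).

For $N=3$ one can take $F=\lambda^6(\mu-\nu)^3$, because $(1+\lambda)^9(1-\lambda)^3-(1+2\lambda)^3$ is divisible by~$\lambda^3$. With $u_k=D^ku$, this gives $E_u=8u_6D^3+12u_7D^2+6u_8D+u_9$.

\section*{Conclusion}
Theorems 2 and~3 shorten the test of~\cite{HK} for a skew-adjoint operator~$A$ to the following steps:
\begin{itemize}
\item check by inspection that $A$ is regular with $e(A)<3\min_iw_i$, or that it is an operator of order at least three for one even field;
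\item check that $[Ap,Aq]\in\im A$ for all $p,q\in\Omega$.
\end{itemize}
When the first check succeeds, the second is necessary and sufficient for $A$ to be Hamiltonian. Since $J$ is quadratic in~$A$, two Hamiltonian operators $A_1$ and $A_2$ are compatible as soon as $A_1+\kappa A_2$ passes both checks for one constant $\kappa\neq0$.

We have not treated degenerate matrix operators. We also do not know whether Theorem~3 extends to several even fields when the leading coefficient is a definite symmetric matrix; in Example~4 it is indefinite.

\appendix
\section{Inclusion of images and factorisation of operators}
\noindent
Involutivity says only that each section $C(p,q)$ has some preimage under~$A$. Theorem~1 needs a preimage which depends differentially on $p$ and~$q$. The following statement supplies it.

\medskip
\noindent\textbf{Proposition.}\quad
\textit{Let $A,E\colon\Omega\to\g$ be total differential operators, with $A$ nondegenerate. Suppose that $E(q)\in\im A$ for every $q$ whose components are polynomial in the independent variables and the jet coordinates. Then $A^{-1}\circ E$ is a differential operator.}

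\medskip
\noindent\textit{Proof.}\quad
Suppose that $Z=A^{-1}\circ E$ contains negative powers of~$D$, and let $Z_+$ be its differential part. Replacing $E$ by $E-A\circ Z_+$, we may assume that $Z=zD^{-j}+\cdots$, where $j\geq1$ and $z$ is a nonzero matrix $y$-operator. Choose a polynomial covector $q^0$ with $z(q^0)\neq0$.

If $A(r)=E(q)$, then linearisation gives $A\circ\ell_r+\ell_{A,r}=E\circ\ell_q+\ell_{E,q}$. The orders of $\ell_{A,r}$ and $\ell_{E,q}$ are bounded in terms of $A$ and~$E$ alone. So the order of $\ell_r-Z\circ\ell_q$ in~$D$ is bounded independently of~$q$.

Pick one field~$u$, write $u_K=D^Ku$ with $K$ large, and let $q=fq^0$. Here $f=\frac12u_K^2$ if $u$ is even and $f=u_{K-1}u_K$ if $u$ is odd. In both cases $\ell_r$ has order at most $K-j<K$ in~$D$. Hence neither $r$ nor the coefficients of~$\ell_r$ depend on~$u_K$.

Now consider the column of~$\ell_r$ which corresponds to~$u$. In the even case, the coefficient of $D^{K-j}$ is the $y$-operator $\varphi\mapsto z(u_K\varphi\,q^0)$. In the odd case $\ell_f=u_{K-1}D^K-u_KD^{K-1}$, and the coefficient of $D^{K-j-1}$ is
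\[
\varphi\mapsto-(j+1)\,z(u_K\varphi\,q^0)+\text{terms free of }u_K .
\]
In either case the monomial $u_K\varphi$ occurs with a nonzero multiple of $z(q^0)$ as its coefficient. This is a contradiction.\hfill$\square$

\end{document}
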